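\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\erf}{erf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{String stable funnel cruise control for platoons of any length: memory is necessary and one integrator suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider platoons of vehicles with unknown nonlinear dynamics and bounded disturbances, whose gaps must stay in a prescribed corridor. We give a communication-free funnel controller with one integrator per vehicle that achieves this with inputs and gains bounded independently of the platoon length. Every velocity stays within a prescribed $\eps>0$ of the range of the leader velocity and the initial velocities. This removes the mass condition and the gain condition from a theorem of Berger and Besselink, and yields the optimal string stability gain. We also prove that no memoryless look-ahead controller has these properties, and that the original controller produces unbounded velocities for every choice of its parameters.
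\end{abstract}

\begin{IEEEkeywords}
vehicle platoons, string stability, guaranteed safety, decentralized control, funnel control, integral action.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{} platoon of closely spaced vehicles is useful only if the gaps remain safe and speed fluctuations do not grow towards the rear. The second requirement, string stability~\cite{SH96}, concerns all platoon lengths at once. It is particularly demanding when the vehicles do not communicate and each of them is subject to its own disturbance~\cite{BJ17}. With relative measurements alone it fails for linear predecessor following~\cite{SPH04}, and also for a large class of nonlinear sampled-data controllers~\cite{FS18a}. The usual remedy is a spacing policy that depends on the velocity.

Berger and Besselink~\cite{BB24} combined such a policy with funnel control~\cite{IRS02}. Their controller is memoryless and uses no vehicle model. Their main result~\cite[Thm.~3.4]{BB24} asserts that it keeps all gaps in a prescribed corridor, with velocities, inputs and funnel gains bounded independently of the platoon length. The result needs a sufficiently large gain, which depends on the vehicles and on the leader. It also needs a condition on the masses~\cite[Ass.~3.3]{BB24}: for some $p,q\in(0,1)$ with $(1+p)q<1$ and all indices $i\ge N_0$,
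\begin{equation}\label{eq:mass}
 |m_i-m_{i-1}|\le p\,m_i,\qquad m_i\le q\,m_{i-1}.
\end{equation}
The authors ask whether this condition can be relaxed, possibly with the help of shared information. In fact, \eqref{eq:mass} gives $m_{i-1}\le(1+p)m_i\le(1+p)q\,m_{i-1}<m_{i-1}$, so no pair of positive masses satisfies it. The theorem therefore covers only platoons with fewer than $N_0$ vehicles, and the problem for arbitrary length is left open.

The closest later work is by Trakas, Bechlioulis and Berger~\cite{TBB26}. They treat input constraints and for this purpose give up the prescribed maximal gap. They show that each vehicle stays within an offset $\Theta$ of the velocity range of its predecessor. Relative to the leader, the resulting offset for vehicle $i$ is $i\Theta$. Their uniform velocity bound comes from a speed limit that is built into the controller and must exceed a known bound on the leader velocity. The invariance results in~\cite{KTP20,TSB26} also use a known speed limit, and they concern vehicles whose acceleration can be assigned exactly.

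In this paper we settle the problem for arbitrary length.
\begin{itemize}
\item A funnel controller with one scalar state per vehicle achieves all objectives of~\cite{BB24}, for arbitrary bounded masses and every positive gain (Theorem~\ref{thm:main}). It needs no bound on the leader velocity and no measurement of the relative velocity. The velocity offset relative to the leader is a prescribed $\eps>0$, the same for all vehicles.
\item Memory is necessary. No memoryless look-ahead controller keeps the gaps in a corridor and the velocities uniformly bounded while staying uniformly away from singularities (Theorem~\ref{thm:static}). This holds for all masses, and even if the leader velocity is broadcast.
\item For every choice of its parameters, the controller of~\cite{BB24} produces unbounded velocities in a string of identical vehicles under arbitrarily small disturbances (Theorem~\ref{thm:BB}).
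\end{itemize}

Several ingredients are known. Choosing the reference velocity as a function of the gap goes back to car-following theory~\cite{New61}. Funnel control with integral action appears in~\cite{IS09}. For linear chains with time headway, the relevance of integral action to strong forms of string stability was shown in~\cite{FS18b}. Our key estimate is modelled on the entropy inequalities for monotone schemes~\cite{CM80}, and it can be read as a rate and burst constraint in the sense of~\cite{Cruz91}. Perturbations that grow linearly with the vehicle index were used in~\cite{FS18a}, and unbounded velocities caused by bounded forcing are known for Hamilton--Jacobi equations~\cite{KKS05}. The new element of the design is a staircase spacing policy whose plateaus absorb the integrated tracking errors exactly.

\subsection{Nomenclature}

We write $\R_{\ge0}=[0,\infty)$ and $a^\pm=\max\{\pm a,0\}$. The supremum norm of a function is $\|\cdot\|_\infty$, and the maximum norm of a vector is $|\cdot|_\infty$. As in~\cite{BB24}, $\Psi$ denotes the set of bounded Lipschitz functions $\psi:\R_{\ge0}\to\R$ with $\inf\psi>0$.

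\subsection{Vehicle dynamics}

A leader with position $x_0$ and velocity $v_0=\dot x_0$ is followed by $N$ vehicles
\begin{equation}\label{eq:sys}
 \dot x_i=v_i,\qquad m_i\dot v_i=u_i-f_i(t,x_i,v_i)+d_i(t),\qquad i=1,\dots,N,
\end{equation}
with masses $m_i>0$, inputs $u_i$ and disturbances $d_i$. The gap in front of vehicle $i$ is $s_i=x_{i-1}-x_i$. In~\cite{BB24}, $f_i$ is the sum of gravity, aerodynamic drag and smoothed rolling friction. On a flat road with constant air density this is
\begin{equation}\label{eq:flat}
 f_i(v)=\rho_i|v|v+c_i\erf(\alpha v),\qquad \rho_i,c_i\ge0,\quad\alpha>0 .
\end{equation}
Our positive result uses no particular form of $f_i$.

\subsection{Control objective}

Let $0<d_{\min}<d_{\max}$ and $M=d_{\max}-d_{\min}$. The objectives of~\cite{BB24} are the following.
\begin{enumerate}[(O1)]
\item Safety: $s_i(t)>d_{\min}$ for all $i$ and $t$.
\item Traffic flow: $s_i(t)<d_{\max}$ for all $i$ and $t$.
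\item Practical velocity string stability: $\|v_i\|_\infty\le C_1+C_2\|v_0\|_\infty$, with $C_1,C_2$ independent of $i$, $N$ and $v_0$.
\item Decentralization: each vehicle uses only its own measurements.
\end{enumerate}
We aim at a stronger form of (O3). Let $\underline b_i(t)$ and $\overline b_i(t)$ be the minimum and the maximum of
\[
 \{v_0(t')\mid 0\le t'\le t\}\cup\{v_1(0),\dots,v_i(0)\}.
\]
For a prescribed $\eps>0$ we require
\begin{equation}\label{eq:range}
 \underline b_i(t)-\eps\le v_i(t)\le\overline b_i(t)+\eps\qquad\text{for all $N$, all $i\le N$ and all $t\ge0$.}
\end{equation}
This gives (O3) with $C_2=1$ and $C_1=\eps+\sup_{j\ge1}|v_j(0)|$. The lower estimate also excludes ghost jams: a slowdown of the leader is deepened by at most $\eps$, however long the platoon is.

\subsection{Organization of the present paper}

Section~\ref{sec:design} introduces the controller, and Section~\ref{sec:main} proves that it meets the objectives. Section~\ref{sec:memory} contains the two impossibility results. Section~\ref{sec:concl} concludes.

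\section{Decentralized control design}\label{sec:design}

Suppose each vehicle could impose $v_i=V(s_i)$ exactly, with $V$ increasing. Then no vehicle would leave the range of velocities ahead of it. Disturbances make this impossible, and a tracking error in each link can add up along the string. We stop the accumulation in two steps. An integrator keeps the \emph{integral} of the velocity error small, so that the follower sees this error as a small displacement. We then make $V$ constant near a grid of velocities, so that such a displacement has no effect there.

Put $h=\eps/2$. The tracking tolerance is a function $\sigma\in C^1(\R,\R)$ with
\begin{equation}\label{eq:sigma}
 0<\sigma\le\frac h2,\qquad|\sigma'|\le\frac14,\qquad\Sigma:=\sum_{j\in\Z}\sigma(jh)<\infty .
\end{equation}
An example is $\sigma(\nu)=\frac h2\,(1+\nu^2/v_r^2)^{-1}$ with $v_r\ge2h$.

Given $\ell,\tau>0$, a \emph{staircase policy} is a nondecreasing, locally Lipschitz, surjective function $V:(-\ell,\ell)\to\R$ such that
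\begin{equation}\label{eq:plateau}
 \text{for each $c\in h\Z$, the set $V^{-1}(c)$ contains a closed interval of length $4\tau\sigma(c)$.}
\end{equation}
Such a policy exists whenever $2\tau\Sigma<\ell$. To construct one, define $\beta>0$ by $(4\tau+\beta)\Sigma=2\ell$. Tile $(-\ell,\ell)$, in the order of $j\in\Z$, by consecutive intervals of length $(4\tau+\beta)\sigma(jh)$. Let $V=jh$ on the initial part of length $4\tau\sigma(jh)$ of the $j$th interval, and let $V$ rise affinely to $(j+1)h$ on the rest.

The controller of vehicle $i$ is
\begin{equation}\label{eq:ctrl}
\boxed{\begin{aligned}
 \nu_i&=V(s_i-s_i^*), & e_i&=\frac{v_i-\nu_i}{\sigma(\nu_i)},\\
 \tau\dot\eta_i&=e_i,\quad\eta_i(0)=0,\qquad & w_i&=e_i+\eta_i,\\
 u_i&=-\frac{k\,w_i}{\psi(t)-|w_i|}, &&
\end{aligned}}
\end{equation}
with the design parameters
\begin{equation}\label{eq:par}
\boxed{\begin{gathered}
 \eps,k,\ell,\tau>0,\qquad\psi\in\Psi\ \text{with}\ \|\psi\|_\infty\le1,\\
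 \sigma\ \text{as in \eqref{eq:sigma}},\qquad V\ \text{a staircase policy}.
\end{gathered}}
\end{equation}
Vehicle $i$ fixes the constant $s_i^*$ at $t=0$ so that
\begin{equation}\label{eq:init}
 V\big(s_i(0)-s_i^*\big)=v_i(0),\qquad d_{\min}+\ell\le s_i^*\le d_{\max}-\ell .
\end{equation}
This is possible whenever $s_i(0)$ lies in the corridor at distance at least $2\ell$ from its ends. Indeed, the equation is solvable because $V$ is onto, and every solution satisfies $|s_i^*-s_i(0)|<\ell$. The controller measures only $s_i$ and $v_i$, so (O4) holds.

\section{Main result}\label{sec:main}

We make two assumptions. The constants in them are independent of $i$ and $N$.

\begin{assumption}\label{A1}
The functions $f_i$ are continuous and the $d_i$ are measurable. There are $\bar m>0$ and a nondecreasing function $\bar f:\R_{\ge0}\to\R_{\ge0}$ with $0<m_i\le\bar m$ and $|f_i(t,x,v)-d_i(t)|\le\bar f(|v|)$ for all $i,t,x,v$.
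\end{assumption}

\begin{assumption}\label{A2}
The leader satisfies $x_0\in C^1(\R_{\ge0},\R)$. There are $\bar v,\delta>0$ with $\|v_0\|_\infty\le\bar v$, $|v_i(0)|\le\bar v$ and $d_{\min}+\delta\le s_i(0)\le d_{\max}-\delta$ for all $i$.
\end{assumption}

These follow from \cite[Ass.~3.1 and~3.2]{BB24}, with $\bar f(r)=\bar d+\bar\rho r^2$ in the notation used there. We need neither \eqref{eq:mass}, nor a bound on $\dot v_0$, nor a relation between the initial gaps and velocities. Of the quantities above, only $\delta$ enters the design.

A solution is a locally absolutely continuous function $(x,v,\eta):[0,\omega)\to\R^{3N}$ that has the given initial values and satisfies \eqref{eq:sys}, \eqref{eq:ctrl} almost everywhere. It is maximal if it cannot be extended to the right.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Choose any parameters \eqref{eq:par} with $\ell\le\delta/2$, and choose $s_i^*$ by \eqref{eq:init}. Then, for every $N$, the closed loop \eqref{eq:sys}, \eqref{eq:ctrl} has a solution, and every solution extends to a maximal one. There are $U,\eps_1,\eps_2>0$, depending only on $\bar m,\bar f,\bar v$ and the parameters \eqref{eq:par}, such that every maximal solution has the following properties for $i=1,\dots,N$:
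\begin{enumerate}[(i)]
\item it is global, that is, $\omega=\infty$;
\item $|v_i(t)|\le\bar v+\eps$, $|\eta_i(t)|\le1$ and $|u_i(t)|\le U$ for all $t\ge0$;
\item $d_{\min}+\eps_1\le s_i(t)\le d_{\max}-\eps_1$ and $|w_i(t)|\le\psi(t)-\eps_2$ for all $t\ge0$;
\item $\underline b_i(t)-\eps\le v_i(t)\le\overline b_i(t)+\eps$ for all $t\ge0$;
\item $\displaystyle\liminf_{t\to\infty}v_0(t)-\eps\le\liminf_{t\to\infty}v_i(t)\le\limsup_{t\to\infty}v_i(t)\le\limsup_{t\to\infty}v_0(t)+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: A maximal solution exists.} Let $\cD$ be the set of all $(t,x,v,\eta)\in\R_{\ge0}\times\R^{3N}$ with $|s_i-s_i^*|<\ell$ and $|w_i|<\psi(t)$ for all $i$. This set is relatively open. It contains the initial point, because $w_i(0)=0$ by \eqref{eq:init}. On $\cD$ the right-hand side of the closed loop is measurable in $t$, continuous in the state and bounded on compact sets. By Carath\'eodory's theorem~\cite[\S10]{Wal98}, a solution exists, every solution has a maximal extension, and the graph of a maximal solution lies in no compact subset of $\cD$. Fix a maximal solution on $[0,\omega)$.

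\emph{Step 2: The tracking errors are bounded.} We have $\tau\dot\eta_i=w_i-\eta_i$, $\eta_i(0)=0$ and $|w_i|<\psi\le1$. Hence
\begin{equation}\label{eq:eta}
 |\eta_i|\le1,\qquad|e_i|\le2,\qquad|v_i-\nu_i|\le h\qquad\text{on }[0,\omega).
\end{equation}

\emph{Step 3: At each level of the staircase, errors do not accumulate.} Fix $c\in h\Z$ and put $\gamma=\tau\sigma(c)$. By \eqref{eq:plateau} there is $\zeta$ with $V=c$ on $[\zeta-2\gamma,\zeta+2\gamma]$. Set $\eta_0\equiv0$ and define
\[
 p_i=v_i-\gamma\dot\eta_i-c\quad(i\ge0),\qquad
 q_i=s_i-s_i^*-\zeta-\gamma(\eta_{i-1}-\eta_i)\quad(i\ge1).
\]
Then $p_0=v_0-c$ and
\begin{equation}\label{eq:cons}
 \dot q_i=p_{i-1}-p_i .
\end{equation}
For $i\ge1$, \eqref{eq:ctrl} gives $p_i=\nu_i-c+\big(\sigma(\nu_i)-\sigma(c)\big)e_i$. Since $|\sigma'|\le1/4$ and $|e_i|\le2$, the last term is at most $\frac12|\nu_i-c|$ in modulus. So $p_i$ has the sign of $\nu_i-c$, and
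\begin{equation}\label{eq:pnu}
 p_i^\pm\ge\tfrac12(\nu_i-c)^\pm .
\end{equation}
Next, $|\gamma(\eta_{i-1}-\eta_i)|\le2\gamma$ by \eqref{eq:eta}. If $q_i\ge0$, then $s_i-s_i^*\ge\zeta-2\gamma$ and therefore $\nu_i\ge c$. If $q_i\le0$, then $s_i-s_i^*\le\zeta+2\gamma$ and therefore $\nu_i\le c$. Thus
\begin{equation}\label{eq:sign}
 q_i\ge0\ \Longrightarrow\ p_i\ge0,\qquad q_i\le0\ \Longrightarrow\ p_i\le0 .
\end{equation}
Where $q_i>0$, \eqref{eq:cons} and \eqref{eq:sign} give $\ddt q_i^+=p_{i-1}-p_i^+$. At almost every time with $q_i\le0$ we have $\ddt q_i^+=0$ and $p_i^+=0$. The same argument applies to $-q_i$, $-p_{i-1}$ and $-p_i$. Hence
\[
 \ddt q_i^\pm\le p_{i-1}^\pm-p_i^\pm\qquad\text{almost everywhere.}
\]
The right-hand sides telescope. Summing over the vehicles $1,\dots,i$, integrating and using \eqref{eq:pnu}, we obtain for $t\in[0,\omega)$
\begin{equation}\label{eq:key}
 \frac12\int_0^t(\nu_i-c)^\pm\dd t'\le\int_0^t(v_0-c)^\pm\dd t'+\sum_{j=1}^iq_j(0)^\pm .
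\end{equation}

\emph{Step 4: We prove (iv) and the bounds on the gaps.} Fix $i$ and $t\in[0,\omega)$. Let $c$ be the smallest element of $h\Z$ with $c>\overline b_i(t)$, so that $c\le\overline b_i(t)+h$. For $j\le i$ we have $V(s_j(0)-s_j^*)=v_j(0)<c=V(\zeta)$, and hence $q_j(0)=s_j(0)-s_j^*-\zeta<0$. Also $v_0<c$ on $[0,t]$. With the sign $+$, the right-hand side of \eqref{eq:key} therefore vanishes. Since $\nu_i$ is continuous and $\nu_i(0)<c$, it follows that $\nu_i(t)\le c$. The lower bound follows in the same way from the largest $c\in h\Z$ with $c<\underline b_i(t)$. Thus
\[
 \underline b_i(t)-h\le\nu_i(t)\le\overline b_i(t)+h .
\]
Together with \eqref{eq:eta} and $\eps=2h$, this proves (iv) and $|v_i|\le\bar v+\eps$ on $[0,\omega)$.

Since $V$ is continuous, nondecreasing and onto, $I:=V^{-1}([-\bar v-h,\bar v+h])$ is a compact subinterval of $(-\ell,\ell)$. Let $\eps_1>0$ be its distance from $\{-\ell,\ell\}$, and let $L$ be a Lipschitz constant of $V$ on $I$. We have shown that $s_i(t)-s_i^*\in I$. By \eqref{eq:init}, this gives the first assertion of (iii). Since $\dot s_i=v_{i-1}-v_i$, it also shows that $\nu_i$ is Lipschitz, with
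\begin{equation}\label{eq:nudot}
 |\dot\nu_i|\le2L(\bar v+\eps)\qquad\text{almost everywhere.}
\end{equation}

\emph{Step 5: The inputs are uniformly bounded.} Put $\vartheta_i=w_i/\psi\in(-1,1)$, so that $u_i=-k\vartheta_i/(1-|\vartheta_i|)$. Differentiating $\sigma(\nu_i)e_i=v_i-\nu_i$ and $\psi\vartheta_i=e_i+\eta_i$ yields, almost everywhere,
\[
 m_i\sigma(\nu_i)\psi\,\dot\vartheta_i=u_i+g_i,
\]
where
\[
 g_i=d_i-f_i-m_i\big(1+\sigma'(\nu_i)e_i\big)\dot\nu_i+m_i\sigma(\nu_i)\Big(\frac{e_i}{\tau}-\dot\psi\,\vartheta_i\Big).
\]
By Assumption~\ref{A1}, \eqref{eq:sigma}, \eqref{eq:eta} and \eqref{eq:nudot},
\begin{equation}\label{eq:U}
 |g_i|\le U:=\bar f(\bar v+\eps)+\bar m\Big(3L(\bar v+\eps)+\frac h\tau+\frac h2\|\dot\psi\|_\infty\Big).
\end{equation}
If $|\vartheta_i|>U/(k+U)$, then $|u_i|>U$ and $u_i\vartheta_i<0$. So $\ddt|\vartheta_i|<0$ at almost every such time. As $\vartheta_i(0)=0$, we conclude that $|\vartheta_i|\le U/(k+U)$ on $[0,\omega)$. Therefore
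\[
 |u_i|\le U,\qquad\psi-|w_i|\ge\eps_2:=\frac{k\,\inf\psi}{k+U}.
\]

\emph{Step 6: We prove (i)--(iii).} If $\omega<\infty$, then the positions are bounded, because the velocities are. By Steps 2, 4 and 5, the graph of the solution then lies in a compact subset of $\cD$. This contradicts Step~1. Hence $\omega=\infty$, and (ii)--(iv) hold on $\R_{\ge0}$.

\emph{Step 7: We prove (v).} Let $c$ be the smallest element of $h\Z$ with $c>\limsup_{t\to\infty}v_0(t)$. Then $(v_0-c)^+$ has compact support, so $(\nu_i-c)^+$ is integrable on $\R_{\ge0}$ by \eqref{eq:key}. It is Lipschitz by \eqref{eq:nudot} and therefore tends to zero. With \eqref{eq:eta} we get $\limsup v_i\le c+h\le\limsup v_0+\eps$. The lower estimate is symmetric.
\end{proof}

\begin{remark}[Sharpness]
The gain $C_2=1$ is optimal. If the leader settles at a constant velocity $c$, then (O1) and (O2) force the time average of $v_i$ to tend to $c$. So $\|v_i\|_\infty\ge|c|$, and $|c|$ may be arbitrarily large. (The estimate in \cite[Thm.~3.4(iv)]{BB24} has a factor below one, but its offset depends on the leader.)

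The offset in \eqref{eq:range} cannot be zero for any controller whose output is determined by its measurements. For $v_0\equiv v_1(0)$, a zero offset would force $v_1$ and $s_1$ to be constant. Then $u_1$ would be the same for all disturbances, whereas \eqref{eq:sys} would require $u_1=f_1-d_1$.
\end{remark}

\begin{remark}[Synchronization]
It is asked in~\cite{BB24} whether the vehicles synchronize behind a leader of constant velocity. For \eqref{eq:ctrl}, assertion (v) gives synchronization up to $\eps$ despite persistent disturbances.

Exact synchronization is obtained from a closing funnel, as in~\cite{LT19}. Let $\psi:\R_{\ge0}\to(0,1]$ be Lipschitz with $\psi(t)\to0$. The proof above, applied on compact time intervals, still gives all assertions except the uniform margin $\eps_2$. Now $w_i\to0$, hence $\eta_i\to0$ and $v_i-\nu_i\to0$, so that $\dot s_i=v_{i-1}-V(s_i-s_i^*)+o(1)$. If $V(\zeta)>\limsup v_{i-1}$, then for large $t$ the gap decreases at a rate bounded away from zero whenever $s_i-s_i^*\ge\zeta$. Thus $\limsup v_i\le\limsup v_{i-1}$, and likewise $\liminf v_i\ge\liminf v_{i-1}$. If $v_0$ converges, all velocities converge to its limit.
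\end{remark}

\begin{remark}[Parameters]
The condition $\ell\le\delta/2$ serves only to make \eqref{eq:init} solvable for arbitrary initial velocities. If the platoon starts on a common policy, one may take $\ell=M/2$ and $s_i^*=(d_{\min}+d_{\max})/2$. All controllers are then identical and use the whole corridor. The plateau condition \eqref{eq:plateau} involves the tolerance of the predecessor, so $h$, $\sigma$ and $\tau$ are common to all vehicles. They can be fixed in advance, without reference to the vehicles or the leader.
\end{remark}

\section{Necessity of memory}\label{sec:memory}

In this section we fix an infinite sequence of vehicles, and the platoon of length $N$ consists of the first $N$ of them.

\subsection{General memoryless controllers}

Let $0<m_i\le\bar m$. Let $f_i=f_i(v)$ be Lipschitz on bounded sets, uniformly in $i$, as is the case for \eqref{eq:flat} with bounded coefficients. Fix a leader $x_0\in C^1(\R_{\ge0},\R)$, initial values for all vehicles, and $\bar d>0$. We call measurable disturbances \emph{admissible} if $\|d_i\|_\infty\le\bar d$ for all $i$.

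A \emph{memoryless look-ahead controller} has the form
\begin{equation}\label{eq:static}
 u_i=K_i(t,y_i),\qquad y_i=(s_1,\dots,s_i,v_0,\dots,v_i).
\end{equation}
Here $K_i$ is continuous, and locally Lipschitz in $y_i$, on a relatively open set $\Omega_i\subseteq\R_{\ge0}\times\R^{2i+1}$ that contains $(0,y_i(0))$. The maps $K_i$ may differ from vehicle to vehicle and may be tuned to all the data just fixed. Solutions are unique, and no vehicle is influenced by those behind it.

\begin{theorem}\label{thm:static}
No controller \eqref{eq:static} has all three of the following properties.
\begin{enumerate}[(a)]
\item For every $N$ and all admissible disturbances, the solution is global and satisfies (O1) and (O2).
\item There is $\bar v$ such that $\|v_i\|_\infty\le\bar v$ for all $i$ and all these solutions.
\item There is $r>0$ such that, for all $i$, all these solutions, all $t\ge0$ and all $y$ with $|y-y_i(t)|_\infty\le r$, we have $(t,y)\in\Omega_i$ and $|K_i(t,y)-K_i(t,y_i(t))|\le\bar d/2$.
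\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (a)--(c) hold. We show that small disturbances can raise the largest sustained velocity by a fixed amount, which is absurd.

\emph{Step 1: The largest sustained velocity.} For $T\in\N$, let $\Lambda(T)$ be the supremum of $x_n(t+T)-x_n(t)$ over all $n\ge1$, all $t\ge0$ and all admissible disturbances. By (b), $|\Lambda(T)|\le\bar vT$. Hence $\Lambda_*:=\liminf_{T\to\infty}\Lambda(T)/T$ is finite. Let $L_f$ be a common Lipschitz constant of the $f_i$ on $[-\bar v-1,\bar v+1]$. Fix $\kappa\in(0,\min\{r,1\}]$ with $(\bar m+L_f)\kappa\le\bar d/2$.

\emph{Step 2: Undisturbed followers inherit this velocity.} Let $T,R\in\N$. Choose $n$, $t_0$ and admissible $d_1,\dots,d_n$ with
\[
 x_n(t_0+RT)-x_n(t_0)\ge\Lambda(RT)-1 .
\]
Append $T$ vehicles with zero disturbances. By (a), $x_n-x_{n+T}$ stays in an interval of length $TM$. So vehicle $n+T$ advances by at least $\Lambda(RT)-1-TM$ during $[t_0,t_0+RT]$. Splitting this interval into $R$ equal parts, we find $t_1\ge t_0$ with
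\begin{equation}\label{eq:window}
 x_{n+T}(t_1+T)-x_{n+T}(t_1)\ge\frac{\Lambda(RT)-1-TM}{R}.
\end{equation}

\emph{Step 3: The followers can be pushed further.} On $[0,t_1+T]$ define
\[
 P(t)=\kappa\int_0^t\min\{1,(t'-t_1)^+\}\dd t',\qquad\tilde x_{n+j}=x_{n+j}+\frac jT\,P\quad(1\le j\le T),
\]
and leave the vehicles $0,\dots,n$ unchanged. We have $P=0$ on $[0,t_1]$, $0\le P\le\kappa T$, $0\le\dot P\le\kappa$ and $|\ddot P|\le\kappa$. Every gap, velocity and acceleration therefore changes by at most $\kappa$. By (c), $(t,\tilde y_i(t))\in\Omega_i$. For $n<i\le n+T$ put
\[
 \tilde d_i=m_i\dot{\tilde v}_i-K_i(t,\tilde y_i)+f_i(\tilde v_i).
\]
The same expression vanishes along the unperturbed trajectory. Hence $|\tilde d_i|\le\bar m\kappa+\bar d/2+L_f\kappa\le\bar d$. Extended by zero, these disturbances are admissible, and the corresponding solution equals $\tilde x$ on $[0,t_1+T]$. Since $P(t_1+T)=\kappa(T-\frac12)\ge\kappa T/2$, \eqref{eq:window} gives
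\[
 \frac{\Lambda(T)}{T}\ge\frac{\Lambda(RT)-1-TM}{RT}+\frac\kappa2 .
\]
Letting $R\to\infty$, we get $\Lambda(T)/T\ge\Lambda_*+\kappa/2$ for every $T\in\N$. This contradicts the definition of $\Lambda_*$.
\end{proof}

\begin{remark}
Property (c) holds if the $K_i$ are uniformly Lipschitz on a uniform neighbourhood of the visited states. This is what uniform distances from the singularities of a funnel controller provide. By Theorem~\ref{thm:main}, the controller \eqref{eq:ctrl} satisfies (a) and (b), and it is uniformly Lipschitz in $(s_i,v_i,\eta_i)$ on such a neighbourhood. The only hypothesis it escapes is the absence of a state.

The class \eqref{eq:static} includes controllers that receive the leader velocity. Property (c) does exclude a fixed gain on the distance $s_1+\dots+s_i$ to the leader.
\end{remark}

\subsection{The controller of Berger and Besselink}

In our notation, the controller of~\cite{BB24} is $u_i=K(t,s_i,v_i,v_{i-1})$, where
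\begin{equation}\label{eq:BB}
\begin{gathered}
 K(t,s,v,\hat v)=-k_1(v-\hat v)+k_2(s-d_{\min}-\lambda v)-\frac{z}{\psi(t)-|z|},\\
 z=v-\hat v-G(s),\qquad G(s)=\frac1{d_{\max}-s}-\frac1{s-d_{\min}},
\end{gathered}
\end{equation}
with $k_1,k_2,\lambda>0$ and $\psi\in\Psi$. It is defined for $d_{\min}<s<d_{\max}$ and $|z|<\psi(t)$. If assertions (i)--(iii) of \cite[Thm.~3.4]{BB24} held uniformly over the admissible disturbances, they would imply (a)--(c). By Theorem~\ref{thm:static}, no condition on the masses can secure this for platoons of arbitrary length.

This argument does not tell which of the assertions fails. We now show that string stability itself is lost, even for a single fixed sequence of disturbances.

\begin{theorem}\label{thm:BB}
Let $k_1,k_2,\lambda,\bar d>0$ and $\psi\in\Psi$ be arbitrary. Consider identical vehicles with mass $m$ and a resistance $f$ of the form \eqref{eq:flat}. Put $s_*=(d_{\min}+d_{\max})/2$ and $F(v)=k_2\lambda v+f(v)$, and define $v_*\in(0,M/(2\lambda)]$ by $F(v_*)=k_2M/2$. Let $v_0\equiv v_*$, $v_i(0)=v_*$ and $s_i(0)=s_*$ for all $i$.

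Then there are continuous, compactly supported disturbances $d_i$, $i\in\N$, with $\|d_i\|_\infty\le\bar d$ and $\|d_i\|_\infty\to0$, such that the solution of \eqref{eq:sys}, \eqref{eq:BB} is global for every $N$ and
\[
 \sup_{i\in\N}\|v_i\|_\infty=\infty .
\]
\end{theorem}

These data satisfy \cite[Ass.~3.1 and~3.2]{BB24}.

\begin{proof}
We may assume $x_0(0)=0$. Since $G(s_*)=0$, the functions $x_i(t)=v_*t-s_*i$ solve the undisturbed closed loop. Fix $B\ge v_*$, $\gamma>0$ and $n_0\in\N$. In Steps 1--3 we modify this solution on a compact time interval in $(0,\infty)$, for finitely many vehicles with indices above $n_0$. The modification will require disturbances of size at most $\gamma$ and will produce a velocity above $B$.

\emph{Step 1: Motions with a common constant gap.} Let $\mu=\liminf_{t\to\infty}\psi(t)$ and $L_\psi=1+\|\dot\psi\|_\infty$. Choose $\kappa\in(0,\mu/4]$ so small that
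\begin{equation}\label{eq:kappa}
 \frac{\mu}{2L_\psi}\log\Big(1+\frac{L_\psi}{3\kappa}\Big)>mB+F(B).
\end{equation}
Choose $t_\kappa\ge0$ with $\psi\ge\mu-\kappa$ on $[t_\kappa,\infty)$. The function $G$ is an increasing bijection from $(d_{\min},d_{\max})$ onto $\R$. Define $s^\sharp>s_*$ by $G(s^\sharp)=\mu-2\kappa$, and let $J=[s_*,s^\sharp]$. For $t\ge t_\kappa$ and $s\in J$ we have $\psi(t)-G(s)\ge\kappa$ and
\[
 K(t,s,v,v)-f(v)=\Phi(t,s)-F(v),\qquad\Phi(t,s):=k_2(s-d_{\min})+\frac{G(s)}{\psi(t)-G(s)} .
\]
Below, the subscripts $t,s,y$ denote partial derivatives. On $[t_\kappa,\infty)\times J$, the functions $\Phi,\Phi_s,\Phi_{ss}$ are continuous and bounded, and $\Phi\ge F(v_*)$. Let $W(t,s)$ be the solution of
\begin{equation}\label{eq:W}
 mW_t=\Phi(t,s)-F(W),\qquad W(t_\kappa,s)=v_* .
\end{equation}
Then $W(t,s_*)=v_*$ and $v_*\le W\le\overline W:=F^{-1}(\sup\Phi)$. On $[v_*,\overline W]$, the function $F$ is smooth with $F'\ge k_2\lambda$. The variational equations
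\[
 m(W_s)_t=\Phi_s-F'(W)W_s,\qquad m(W_{ss})_t=\Phi_{ss}-F''(W)W_s^2-F'(W)W_{ss},
\]
which have zero initial values, show that $W_s$ and $W_{ss}$ are bounded.

There are arbitrarily large $T\ge t_\kappa+1$ with $\psi(T)\le\mu+\kappa$. For each of them we claim that
\begin{equation}\label{eq:big}
 \max_{T-1\le t\le T}W(t,s^\sharp)>B .
\end{equation}
On $[T-1,T]$ we have $\psi(t)-G(s^\sharp)\le3\kappa+L_\psi(T-t)$ and $G(s^\sharp)\ge\mu/2$. So $\int_{T-1}^T\Phi(t,s^\sharp)\dd t$ is at least the left-hand side of \eqref{eq:kappa}. If \eqref{eq:big} failed, then \eqref{eq:W} would bound this integral by $mB+F(B)$, a contradiction.

\emph{Step 2: A logarithmic cut-off.} Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $R\ge3$. Choose $T\ge t_\kappa+R+1$ with $\psi(T)\le\mu+\kappa$, and an integer $n\ge n_0+R+1$. For $t\ge t_\kappa$ and $y\in\R$ put
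\begin{align*}
 \varrho(t,y)&=\sqrt{1+(t-T)^2+(y-n)^2},\\
 S(t,y)&=s_*+(s^\sharp-s_*)\,\chi\Big(\frac{\log\varrho(t,y)}{\log R}\Big),\\
 X(t,y)&=v_*T-s_*n+\int_T^tW\big(t',S(t,y)\big)\dd t'-(y-n)S(t,y).
\end{align*}
Where $\varrho\ge R$, we have $S=s_*$ and $X=v_*t-s_*y$. We extend $X$ by this last formula to $0\le t<t_\kappa$.

From now on, $O(\cdot)$ is uniform in $t\ge t_\kappa$, $y$, $R$, $T$ and $n$. Differentiating $S$ gives
\[
 |S_t|+|S_y|=O\Big(\frac1{\varrho\log R}\Big),\qquad S_{tt}=O\Big(\frac1{\varrho^2\log R}\Big).
\]
Let $H(t,y)=\int_T^tW_s(t',S(t,y))\dd t'-(y-n)$. By Step~1, $H=O(\varrho)$ and
\[
 H_t=W_s(t,S)+S_t\int_T^tW_{ss}(t',S)\dd t'=O(1).
\]
With $\theta=1/\log R$, it follows that
\begin{equation}\label{eq:X}
\begin{aligned}
 X_y&=-S+HS_y=-S+O(\theta),\\
 X_t&=W(t,S)+HS_t=W(t,S)+O(\theta),\\
 X_{tt}&=W_t(t,S)+\big(W_s(t,S)+H_t\big)S_t+HS_{tt}=W_t(t,S)+O(\theta).
\end{aligned}
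\end{equation}

\emph{Step 3: The required disturbances are small.} Set $x_i(t)=X(t,i)$ and $S_i=S(t,i)$. The leader and the initial values are unchanged. By \eqref{eq:X}, $S_y=O(\theta)$ and the boundedness of $W_s$,
\[
 (s_i,v_i,v_{i-1})=\big(S_i,W(t,S_i),W(t,S_i)\big)+O(\theta),\qquad\dot v_i=W_t(t,S_i)+O(\theta).
\]
On the compact set $\{(s,v,v)\mid s\in J,\ v_*\le v\le\overline W\}$ we have $|z|\le\mu-2\kappa$. On a fixed neighbourhood of this set, $K(t,s,v,\hat v)-f(v)$ is therefore defined and Lipschitz in $(s,v,\hat v)$, uniformly in $t\ge t_\kappa$. For large $R$, the continuous functions
\[
 d_i:=m\dot v_i-K(t,s_i,v_i,v_{i-1})+f(v_i)
\]
are thus well defined, and \eqref{eq:W} yields $d_i=O(\theta)$. They vanish for $|t-T|\ge R$ and for $|i-n|\ge R+1$. Choose $R$ so large that $\|d_i\|_\infty\le\gamma$ for all $i$. By construction, $(x_i)$ is the solution for these disturbances.

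For $y=n$ and $t\in[T-1,T]$ we have $\varrho\le\sqrt2<\sqrt R$. So $S=s^\sharp$ near these points, and $v_n(t)=W(t,s^\sharp)$. By \eqref{eq:big}, $\|v_n\|_\infty>B$.

\emph{Step 4: Concatenation.} Apply Steps 1--3 for $j=1,2,\dots$ with $B=v_*+j$ and $\gamma=\bar d/j$. Each time, take $n_0$ larger than all indices whose position or disturbance was modified before. The equation of vehicle $i$ involves only $x_{i-1}$ and $x_i$, so the modifications do not interact. Together they give the asserted disturbances and solution.
\end{proof}

\section{Conclusion}\label{sec:concl}

A fixed corridor for the gaps, bounded inputs and gains, and practical velocity string stability can be guaranteed together, without communication, for platoons of any length. Memoryless look-ahead feedback cannot do this. One integrator per vehicle can, with the optimal gain $C_2=1$ and any prescribed positive offset.

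The results assume exact measurements and unconstrained inputs. The bound \eqref{eq:U} is independent of the platoon length, but it grows as $\eps$ or $\ell$ decreases and may exceed the limits of real actuators. We have not tested the controller numerically. It remains open whether the estimate \eqref{eq:range} can be combined with the input constraints of~\cite{TBB26}, and at what rate the worst-case velocity under \eqref{eq:BB} grows with the platoon length.

\end{document}
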